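\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\census}{{\sf census}}

\begin{document}

\title[Re-encoding $k$-CNF Formulas in Polynomial Time]
{Every $k$-CNF Formula Can Be Re-encoded in Polynomial Time with
$n^k/2^{\Omega((\lg n)^{1/3})}$ Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With the help of auxiliary variables, a CNF formula can often be replaced by
one with far fewer clauses. Krapivin, Przybocki, and Subercaseaux recently
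proved that every $k$-CNF formula on $n$ variables has such an encoding with
$n^k/2^{\Omega(\sqrt{\lg n})}$ clauses. Their construction takes
superpolynomial time, and they left open whether a deterministic
polynomial-time algorithm can save more than a factor of $\lg^2 n$. We show
that it can, with an algorithm that reaches $n^k/2^{\Omega((\lg n)^{1/3})}$
clauses. Our starting point is the regional variables that Subercaseaux and
Heule used for packing colorings. Defining such a variable takes one wide
clause, plus one binary clause for each member of its region. We discard the
binary clauses of many regions at once and replace them by a single counting
equation. The proof is elementary and self-contained.
\end{abstract}

\maketitle

\section{Introduction}

Choosing a good encoding has been decisive in several recent applications of
SAT solvers to mathematics, among them the packing chromatic number of the
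square grid~\cite{SH} and the empty hexagon problem~\cite{HS}. The idea behind
the first of these is simple. Instead of forbidding conflicts between pairs of
vertices one at a time, Subercaseaux and Heule introduce a variable saying that
some vertex of a \emph{region} is selected, and forbid conflicts with the whole
region at once. This article applies that idea to a different question: how
many clauses can an efficient algorithm remove from an \emph{arbitrary} formula
of bounded width?

Automatic re-encoding has been a practical technique since the introduction of
\emph{Bounded Variable Addition} (BVA)~\cite{MHB}, and its worst-case behavior
has lately become a subject of its own~\cite{Sub,PSH,KPS}. We use the following
standard notion.

\begin{definition}
An \emph{encoding} of a Boolean function $F(x_1,\ldots,x_n)$ is a CNF formula
$\psi$ over $x_1,\ldots,x_n$ and some auxiliary variables, such that an
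assignment to $x_1,\ldots,x_n$ makes $F$ true if and only if it extends to a
satisfying assignment of $\psi$. The \emph{size} of $\psi$ is its number of
clauses, which may have any width.
\end{definition}

\begin{example}
The formula $\bigwedge_{i,j\le p}(\overline{a_i}\lor\overline{b_j})$ has $p^2$
clauses. With auxiliary variables $r_A$ and $r_B$, it is encoded by the $2p+1$
clauses $(\overline{a_i}\lor r_A)$, $(\overline{b_j}\lor r_B)$, and
$(\overline{r_A}\lor\overline{r_B})$.
\label{ex:biclique}
\end{example}

A \emph{$k$-CNF formula} has at most $k$ literals per clause, and thus
$O_k(n^k)$ clauses if it has $n$ variables. Repeated use of the trick in
Example~\ref{ex:biclique} and its hypergraph analogue brings this down to
$O_k(n^k/\lg n)$, where $\lg=\log_2$~\cite{CLT,KPSS,Sub}. A counting argument
shows that encodings of bounded width cannot do better in the worst
case~\cite{KPS}.

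Krapivin, Przybocki, and Subercaseaux~\cite{KPS} discovered that wide clauses
break this barrier: encodings of size $n^k/2^{\Omega_k(\sqrt{\lg n})}$ always
exist. However, their construction takes superpolynomial time, so it gives
neither a preprocessing algorithm nor a polynomial-time reduction to SAT. In
polynomial time they obtain $O_k(n^k(\lg\lg n)^3/\lg^2n)$ clauses, and they
write that they ``\emph{do not know how to save more than a $\lg^2 n$ factor
within deterministic polynomial time}''~\cite[Section~2.2]{KPS}. Our main
theorem resolves this question with a saving that exceeds every power
of~$\lg n$.

\begin{theorem}
For every fixed $k\ge2$ there is a deterministic polynomial-time algorithm
that, given a $k$-CNF formula on $n$ variables, outputs an encoding of it of
size
\[
  O_k\!\left(\frac{n^k\,\lg^2 n}{2^{((k-1)(\lg n)/10)^{1/3}}}\right)
  \;\le\;\frac{n^k}{2^{\Omega((\lg n)^{1/3})}}.
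\]
\label{thm:main}
\end{theorem}

Table~\ref{table:history} places the result among the earlier ones. The
improvement concerns what can be constructed efficiently. Our exponent $1/3$ is
smaller than the exponent $1/2$ known without a time limit, and we do not
narrow the gap between that existential bound and the lower bound
$\Omega_k(n^{k/2})$ of~\cite{KPS}.

\begin{table}[ht]
\centering
\caption{Known sizes of encodings for arbitrary $k$-CNF formulas.}
\small
\begin{tabular}{llcc}
\toprule
Source & Approach & Clauses & Poly.\ time\\
\midrule
--- & No re-encoding & $O(n^k)$ & yes\\
\cite{CLT,KPSS,Sub} & Partite decompositions & $O(n^k/\lg n)$ & yes\\
\cite{KPS} & Regularity-like decomposition
  & $O(n^k(\lg\lg n)^3/\lg^2 n)$ & yes\\
\cite{KPS} & Larsen--Williams structure
  & $n^k/2^{\Omega(\sqrt{\lg n})}$ & no\\
\textbf{This article} & Regional variables, counting
  & $n^k/2^{\Omega((\lg n)^{1/3})}$ & yes\\
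\bottomrule
\end{tabular}
\label{table:history}
\end{table}

Both constructions of~\cite{KPS} analyze the structure of a graph associated
with the formula. The stronger one relies on a data structure of Larsen and
Williams~\cite{LW}, whose expensive step is a search for large sparse
submatrices. Our algorithm performs no such search. It splits the literals into
arbitrary groups and only counts how many regions contain each small set of
literals. The remainder of the article describes the encoding, proves it
correct, and bounds its size.

\section{Background}
\label{sec:background}

We first review the four known ideas on which the construction rests. We write
$[m]=\{1,\ldots,m\}$, identify truth values with $0$ and $1$, and let
$\mathbf 1[P]$ be the truth value of a statement $P$.

\subsection{\bf Regional Variables.}

Let $(y_v)_{v\in\Gamma}$ be Boolean variables, and call any $S\subseteq\Gamma$
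a \emph{region}. Subercaseaux and Heule~\cite{SH} extracted from the output of
BVA the following way of defining a variable $r_S$ equal to
$\bigvee_{v\in S}y_v$:
\begin{enumerate}
\item (definition clause) \quad $\overline{r_S}\lor\bigvee_{v\in S}y_v$,
\item (membership clauses) \quad $r_S\lor\overline{y_v}$, for each $v\in S$.
\end{enumerate}
The two directions have very different costs. One clause prevents $r_S$ from
being wrongly true, while $|S|$ clauses prevent it from being wrongly false.
In~\cite{SH} the membership clauses pay off because each region is used in many
conflicts. In our setting each region is used only once, so we need to avoid
them altogether.

\subsection{\bf Complementing by Counting.}

Suppose that membership in a set $A$ is easy to certify and that $|A|$ is
known. Then non-membership can be certified too, since after $|A|$ members have
been exhibited there are no others. This is the observation behind the theorem
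of Immerman~\cite{Imm} and Szelepcs\'enyi~\cite{Sze}. We will use a weighted
version of it.

\subsection{\bf Isolation.}

Valiant and Vazirani~\cite{VV} showed that a few random linear equations have a
good chance of singling out one element of an unknown nonempty set. We need the
following form of their lemma, which is proved in the appendix for
completeness.

\begin{lemma}
Let $W\subseteq\F_2^{t-1}$ be nonempty, and let
$\eta\colon\F_2^{t-1}\to\F_2^{t}$ be a uniformly random affine map. With
probability at least $3/16$, there is an $i\in[t]$ such that exactly one
$v\in W$ has the first $i$ coordinates of $\eta(v)$ equal to zero.
\label{lemma:isolation}
\end{lemma}

Beigel, Reingold, and Spielman~\cite{BRS} and Tarui~\cite{Tarui} used isolation
to build low-degree integer polynomials that agree with OR with high
probability. We start from their polynomial and modify it so that it never
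underestimates. A passage from probabilistic to one-sided polynomials also
occurs, by a different construction, in the work of Braverman~\cite{Bra}.

\subsection{\bf Circuits.}

All circuits below have gates of fan-in at most two. Given a circuit with $s$
gates, the Tseitin transformation~\cite{Tse} produces in polynomial time an
encoding of size $O(s)$ of the function that it computes. Integers with $b$
bits can be added or compared with $O(b)$ gates, and multiplied with $O(b^2)$
gates.

\section{The Census Encoding}
\label{sec:encoding}

Our construction, which we call the \emph{\census{} encoding}, has five
components.
\begin{enumerate}
\item We rewrite the formula in terms of many regional variables over each of
several small groups of literals.
\item We keep the definition clauses, and replace the membership clauses by a
count of the regions that contain a true variable.
\item As the exact count is too expensive, we use integer weights. A region
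with no true variable weighs $0$. Any other region weighs at least $1$, and
usually exactly $1$.
\item We compute the total weight from precomputed constants, without
inspecting the regions individually.
\item We account for the few regions of weight greater than $1$ through a small
number of \emph{slots}, which read a region using wide clauses.
\end{enumerate}
We take these up in order.

\subsection{From Clauses to Regions}
\label{sec:stems}

Let $\varphi$ be a $k$-CNF formula on $n$ variables. We may assume that it has
no empty clause. Mark one literal in each clause, and call the disjunction of
the other literals the \emph{stem} of the clause. There are at most
$(2n+1)^{k-1}$ different stems, possibly including the empty one.

Partition the $2n$ literals arbitrarily into \emph{groups}. For a literal
$\ell$, put $y_\ell:=\overline{\ell}$. For a group $\Gamma$ and a stem $D$,
define the region
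\[
 S_{\Gamma,D}:=\{\ell\in\Gamma\mid \varphi\text{ has a clause with stem $D$
 and marked literal $\ell$}\}.
\]

\begin{lemma}
Fix an assignment to the variables of $\varphi$, and let
$r_{\Gamma,D}=\bigvee_{\ell\in S_{\Gamma,D}}y_\ell$. Then $\varphi$ is
satisfied if and only if the \emph{stem clause} $D\lor\overline{r_{\Gamma,D}}$
is satisfied for every group $\Gamma$ and every stem $D$.
\label{lemma:stems}
\end{lemma}

\begin{proof}
The stem clause is equivalent to $\bigwedge_{\ell\in S_{\Gamma,D}}(D\lor\ell)$.
As $\Gamma$ and $D$ vary, these conjunctions list exactly the clauses
of~$\varphi$.
\end{proof}

With groups of size $g$, there are only $O_k(n^k/g)$ stem clauses and
definition clauses. The membership clauses, however, are as numerous as the
clauses of~$\varphi$.

\subsection{Replacing the Membership Clauses}

We now focus on one group $\Gamma$, with regions $S_1,\ldots,S_N\subseteq\Gamma$,
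and treat the $y_v$ as independent variables. Let $\Reg(y,r)$ be the Boolean
function that is true when
\[
  r_u=\bigvee_{v\in S_u}y_v\qquad\text{for all }u\in[N].
\]
Write $Y:=\{v\in\Gamma\mid y_v=1\}$, and say that region $u$ is \emph{hit} if
$S_u\cap Y\ne\emptyset$.

\begin{example}
Let $S_1=\{1,2\}$, $S_2=\{2,3\}$, and $S_3=\{1,3\}$. By inclusion--exclusion,
the number of hit regions is
\[
  2(y_1+y_2+y_3)-(y_1y_2+y_2y_3+y_1y_3).
\]
The definition clauses allow $r_u=1$ only for hit regions. If we also require
$r_1+r_2+r_3$ to equal the expression above, then every hit region must have
$r_u=1$, and the six membership clauses become redundant.
\label{ex:count}
\end{example}

The expression in Example~\ref{ex:count} has at most $2^{g}$ terms when
$|\Gamma|=g$, however many regions there are. This is affordable only for $g$
up to about $\lg N$. The next theorem, which is our main technical result,
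handles much larger groups.

\begin{theorem}
Let $t\ge2$, $g=2^{t-1}$, and $N\ge2^{10t^3}$. Given regions
$S_1,\ldots,S_N\subseteq\Gamma$ with $|\Gamma|=g$, an encoding of $\Reg$ of size
$O(N\lg^2N)$ can be constructed deterministically in time polynomial in $N$.
The implied constant is absolute.
\label{thm:regions}
\end{theorem}

Until this theorem is proved, we fix $t$, $g$, $N$, and the regions as in its
statement. We assume that $g$ divides $N$. This can be arranged by adding fewer
than $g$ empty regions, whose variables are then regarded as auxiliary. Put
$q:=4t^2$. Since $g+1\le 2^t$, we have
\begin{equation}
  (g+1)^{2q+1}\le 2^{t(8t^2+1)}\le 2^{9t^3}\le N/g.
  \label{eq:budget}
\end{equation}

\subsection{One-Sided Weights}

Identify $\Gamma$ with $\F_2^{t-1}$. A \emph{seed} $\sigma$ is a list of $4t$
affine maps from $\F_2^{t-1}$ to $\F_2^t$. Each map is given by $t^2$ bits, so
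the seeds are exactly the strings of $4t^3$ bits. Each map $\eta$ in the list
and each $i\in[t]$ determine the \emph{test set}
\[
  \{v\in\Gamma\mid\text{the first $i$ coordinates of $\eta(v)$ are zero}\}.
\]
Let $R_1,\ldots,R_q$ be the test sets of $\sigma$. For $W\subseteq\Gamma$,
define
\[
  f_\sigma(W):=\prod_{l=1}^{q}\bigl(1-|W\cap R_l|\bigr),
  \qquad
  w_\sigma(W):=1-f_\sigma(W)+|W|\cdot f_\sigma(W)^2 .
\]
We call $w_\sigma(W)$ the \emph{weight} of $W$.

\begin{lemma}
The weights have the following properties.
\begin{enumerate}
\item[(a)] For every seed $\sigma$, we have $w_\sigma(\emptyset)=0$.
\item[(b)] For every seed $\sigma$ and every $W\ne\emptyset$, we have
$1\le w_\sigma(W)\le 3N$.
\item[(c)] For every $W\neq\emptyset$, a uniformly random seed satisfies
$\Pr[w_\sigma(W)>1]\le 1/(2g)$.
\end{enumerate}
\label{lemma:weights}
\end{lemma}

\begin{proof}
Write $f=f_\sigma(W)$. If $W=\emptyset$ then $f=1$, which gives (a).

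For (b), note that
\[
  w_\sigma(W)=1+(f^2-f)+(|W|-1)f^2 .
\]
As $f$ is an integer, $f^2-f\ge0$, so the weight is at least $1$. Moreover
$|f|\le g^q$, and hence $w_\sigma(W)\le 3g^{2q+1}\le3N$ by~\eqref{eq:budget}.

For (c), if some test set meets $W$ in exactly one element, then $f=0$ and the
weight is $1$. The $4t$ maps are independent, so by
Lemma~\ref{lemma:isolation} this fails with probability at most $(13/16)^{4t}$.
Since $(13/16)^4<1/2$, that is at most $2^{-t}=1/(2g)$.
\end{proof}

It is important that (a) and (b) hold for \emph{every} seed. This lets us leave
the seeds as auxiliary variables of the encoding. Our algorithm never has to
find a good seed, and randomness appears only in the analysis.

\subsection{Computing the Total Weight}

Evaluating the weight of each region separately would cost more than the
membership clauses do. The sum of the weights is much cheaper.

\begin{lemma}
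For every $C\subseteq[N]$ there is a circuit with $O((N/g)\lg N)$ gates that,
given $y$ and a seed $\sigma$, outputs
\[
  T_C(y,\sigma):=\sum_{u\in C}w_\sigma(S_u\cap Y).
\]
The circuit can be constructed deterministically in time polynomial in $N$.
\label{lemma:total}
\end{lemma}

\begin{proof}
With $W=S_u\cap Y$ and $f=f_\sigma(W)$, we have
\[
  w_\sigma(W)=1-f+f^2-(1-|W\cap\Gamma|)f^2 .
\]
Therefore $T_C-|C|$ is a signed sum of three expressions of the form
\begin{equation}
  \sum_{u\in C}\;\prod_{l=1}^{p}\bigl(1-|S_u\cap Y\cap Q_l|\bigr),
  \label{eq:product}
\end{equation}
where $p\in\{q,2q,2q+1\}$ and each $Q_l$ is either a test set or $\Gamma$.

For a tuple $\vec v\in(\Gamma\cup\{*\})^p$, let
$L(\vec v):=\{l\mid v_l\ne *\}$ and
\[
  I_C(\vec v):=\bigl|\{u\in C\mid v_l\in S_u\text{ for all }l\in L(\vec v)\}\bigr| .
\]
The $l$-th factor in~\eqref{eq:product} equals
$1-\sum_{v\in\Gamma}\mathbf 1[v\in S_u]\,\mathbf 1[v\in Y\cap Q_l]$. Expand the
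product, letting $*$ stand for the choice of the summand $1$, and then sum
over~$u$. This shows that~\eqref{eq:product} equals
\begin{equation}
  \sum_{\vec v\in(\Gamma\cup\{*\})^p}(-1)^{|L(\vec v)|}\,I_C(\vec v)
  \prod_{l\in L(\vec v)}\mathbf 1[v_l\in Y\cap Q_l].
  \label{eq:expanded}
\end{equation}
By~\eqref{eq:budget}, this sum has at most $N/g$ terms. The numbers
$I_C(\vec v)\le N$ depend on neither $y$ nor $\sigma$. We compute them by
scanning the regions, and hard-wire them into the circuit.

Evaluating the $4t$ affine maps at all $g$ points takes $O(gt^3)$ gates. Within
the same bound we obtain all the bits $\mathbf 1[v\in Y\cap Q_l]$. Each term
of~\eqref{eq:expanded} is then a constant of $O(\lg N)$ bits, multiplied by a
conjunction of at most $2q+1=O(\lg N)$ of these bits. All partial sums have
$O(\lg N)$ bits, so forming a term and adding it takes $O(\lg N)$ gates.
Finally, $gt^3\le (N/g)\lg N$, because $g^2\le N$ and $t^3\le\lg N$.
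\end{proof}

\subsection{Slots for the Heavy Regions}
\label{sec:slots}

Arrange the regions into $N/g$ \emph{batches} of $g$ regions, and write
$u=(b,j)$ for the $j$-th region of batch $b$. We use $g$ seeds
$\sigma_1,\ldots,\sigma_g$, and give region $u=(b,j)$ the weight
\[
  w_u:=w_{\sigma_j}(S_u\cap Y).
\]
Thus the regions in one batch have different seeds, while those in
$C_j:=\{(b,j)\mid b\in[N/g]\}$ share a seed. Call $u$ \emph{heavy} if $w_u>1$.
The total weight exceeds the number of hit regions by the sum of $w_u-1$ over
the heavy regions.

To account for this excess, each batch receives $h:=\lceil\lg N\rceil$
\emph{slots}. A slot $s$ has an activity variable $a_s$, selector variables
$e_{s,j}$ for $j\in[g]$, and copy variables $c_{s,v}$ for $v\in\Gamma$. It is
\emph{active} if $a_s=1$, and it \emph{points to} the $j$-th region of its batch
if $e_{s,j}=1$. The copy variables are meant to spell out that region.

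The auxiliary variables of the \census{} encoding are the bits of the seeds,
the variables of the slots, and those introduced by the Tseitin transformation.
Its clauses are the following.

\begin{enumerate}
\item (definition clauses) For each $u\in[N]$,
\[
  \overline{r_u}\lor\bigvee_{v\in S_u}y_v .
\]
\item (look-up clauses) For each batch $b$, each slot $s$ of $b$, and each
$v\in\Gamma$,
\[
  \overline{c_{s,v}}\lor\bigvee_{j\,:\,v\in S_{(b,j)}}e_{s,j}
  \qquad\text{and}\qquad
  c_{s,v}\lor\bigvee_{j\,:\,v\notin S_{(b,j)}}e_{s,j}.
\]
\item (checker clauses) The Tseitin encoding of a circuit that accepts exactly
when the following three conditions hold.
\begin{enumerate}
\item[(C1)] Each slot $s$ has exactly one true selector, say $e_{s,j(s)}$.
\item[(C2)] Different active slots point to different regions, and $r_u=1$
whenever an active slot points to $u$.
\item[(C3)] With $W_s:=\{v\in Y\mid c_{s,v}=1\}$,
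\[
  \sum_{j=1}^{g}T_{C_j}(y,\sigma_j)
  =\sum_{u=1}^{N}r_u+\sum_{s\text{ active}}\bigl(w_{\sigma_{j(s)}}(W_s)-1\bigr).
\]
\end{enumerate}
\end{enumerate}

The look-up clauses are definition clauses as well. Since exactly one selector
is true, $c_{s,v}$ and $\overline{c_{s,v}}$ are regional variables for two
complementary sets of selectors, and neither needs membership clauses. Reading
a fixed table with wide clauses is a known device. It underlies the support
encoding~\cite{Gent}, and a general form of table look-up is developed
in~\cite{KPS}.

\section{Verification}
\label{sec:verification}

We now prove that the clauses of Section~\ref{sec:slots} encode $\Reg$. One
direction uses only parts (a) and (b) of Lemma~\ref{lemma:weights}, and the
other also uses part~(c).

\subsection{\bf Soundness Proof.}

The first direction says that no choice of seeds or slots can hide a hit
region.

\begin{lemma}
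Every satisfying assignment of the \census{} encoding makes $\Reg(y,r)$ true.
\label{lemma:sound}
\end{lemma}

\begin{proof}
By (C1), each slot $s$ points to a unique region $u$. If $v\in S_u$, then all
selectors in the second look-up clause for $(s,v)$ are false, so $c_{s,v}=1$.
If $v\notin S_u$, then all selectors in the first one are false, so
$c_{s,v}=0$. Hence $W_s=S_u\cap Y$, and $w_{\sigma_{j(s)}}(W_s)=w_u$.

Let $A$ be the set of hit regions, let $M:=\{u\mid r_u=1\}$, and let $E$ be the
set of regions that active slots point to. The definition clauses give
$M\subseteq A$. Condition (C2) gives $E\subseteq M$, with exactly one active
slot for each region in $E$. By Lemma~\ref{lemma:weights}(a), the regions
outside $A$ have weight zero. Thus (C3) reads
\[
  \sum_{u\in A}w_u=|M|+\sum_{u\in E}(w_u-1),
\]
which rearranges to
\[
  \sum_{u\in A\setminus M}w_u+\sum_{u\in M\setminus E}(w_u-1)=0 .
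\]
By Lemma~\ref{lemma:weights}(b), each term of the first sum is positive and each
term of the second is nonnegative. It follows that $A=M$, as required.
\end{proof}

\subsection{\bf Completeness Proof.}

For the other direction, we need seeds under which no batch runs out of slots.

\begin{lemma}
Every assignment that makes $\Reg(y,r)$ true extends to a satisfying assignment
of the \census{} encoding.
\label{lemma:complete}
\end{lemma}

\begin{proof}
Fix such an assignment, and note that it satisfies the definition clauses.
Choose $\sigma_1,\ldots,\sigma_g$ independently and uniformly at random. By
Lemma~\ref{lemma:weights}(a) and~(c), each region is heavy with probability at
most $1/(2g)$. Within a batch these events are independent, because they depend
on different seeds. A given batch therefore has at least $h$ heavy regions with
probability at most
\[
  \binom gh(2g)^{-h}\le2^{-h}\le\frac1N .
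\]
There are $N/g<N$ batches, so for some choice of seeds every batch has fewer
than $h$ heavy regions. Fix these seeds.

In each batch, let one active slot point to each heavy region. Make the
remaining slots inactive, and let them point to the first region of the batch.
For a slot $s$ pointing to $u$, set $c_{s,v}:=\mathbf 1[v\in S_u]$. One of the
two look-up clauses for $(s,v)$ is then satisfied by its copy literal, and the
other by the true selector. Conditions (C1) and (C2) hold by construction,
since heavy regions are hit.

Finally, a region that is not hit weighs $0$, and a hit region that is not heavy
weighs $1$. Hence
\[
  \sum_{u}w_u=\sum_u r_u+\sum_{u\text{ heavy}}(w_u-1),
\]
which is (C3). The circuit accepts, so the assignment extends to the Tseitin
variables.
\end{proof}

\section{Counting the Clauses}
\label{sec:size}

\subsection{\bf The Size of the Census Encoding.}

There are $N$ definition clauses. There are $Nh/g$ slots with $2g$ look-up
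clauses each, for a total of $2Nh=O(N\lg N)$. The checker clauses are bounded by
the next lemma, whose proof is a gate count given in the appendix.

\begin{lemma}
Conditions {\rm(C1)--(C3)} can be checked by a circuit with $O(N\lg^2N)$ gates,
which can be constructed deterministically in time polynomial in $N$.
\label{lemma:checker}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:regions}]
By Lemmas~\ref{lemma:sound} and~\ref{lemma:complete}, the \census{} encoding is
an encoding of $\Reg$. Its $O(N\lg N)$ definition and look-up clauses can be
written down directly from the regions. By Lemma~\ref{lemma:checker} and the
Tseitin transformation, there are $O(N\lg^2N)$ checker clauses, and they can be
produced in polynomial time.
\end{proof}

\subsection{\bf Proving the Upper Bound.}

It remains to choose the size of the groups.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
  N:=(2n+1)^{k-1},\qquad
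  t:=\bigl\lfloor((\lg N)/10)^{1/3}\bigr\rfloor,\qquad
  g:=2^{t-1}.
\]
Then $N\ge2^{10t^3}$. For fixed $k$, we have $t\ge2$ and $g\le2n$ for all but
finitely many $n$. For the exceptional values we output the given formula,
without repeated clauses.

Partition the literals into $\lceil2n/g\rceil\le4n/g$ groups of size $g$,
padding the last group with dummy elements that belong to no region. For each
group $\Gamma$, form the regions $S_{\Gamma,D}$ of Section~\ref{sec:stems}, and
add empty regions until there are $N$ of them. Apply Theorem~\ref{thm:regions}
to these regions, with fresh auxiliary variables. In the resulting formula,
substitute $\overline\ell$ for each $y_\ell$, and an arbitrary input variable
for each dummy. Output all these formulas together with the stem clauses,
regarding the regional variables as auxiliary.

Fix an assignment to the input variables. The formula for a group can be
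satisfied precisely when its regional variables take their intended values.
Different groups share no auxiliary variables. By Lemma~\ref{lemma:stems}, the
output is therefore an encoding of the given formula.

Each group contributes $O(N\lg^2N)$ clauses, including at most $N$ stem clauses.
The total is
\[
  O\!\left(\frac ng\,N\lg^2N\right)=O_k\!\left(\frac{n^k\lg^2n}{2^{t}}\right),
\]
and $t>((k-1)(\lg n)/10)^{1/3}-1$. The running time is polynomial in $n$
and~$N$, and hence in~$n$.
\end{proof}

\subsection{\bf Smaller Reductions to SAT}

Because the construction is efficient, it can be used inside polynomial-time
reductions.

\begin{corollary}
Let $B(n):=n^2/2^{0.4(\lg n)^{1/3}}$. Each of the following can be done in
deterministic polynomial time.
\begin{enumerate}
\item Reducing {\sc Independent Set}, {\sc Clique}, or {\sc Vertex Cover} on an
$n$-vertex graph to the satisfiability of a CNF formula with $O(B(n))$ clauses.
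\item Reducing $c$-colorability of an $n$-vertex graph, for $c\le n$, to the
satisfiability of a CNF formula with $O(c\,B(n))$ clauses.
\item Encoding with $O(B(n))$ clauses any circuit of NOT gates and unbounded
fan-in AND and OR gates that has $n$ inputs and gates in total.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $10^{-1/3}>0.4$, Theorem~\ref{thm:main} encodes every $2$-CNF formula on
$n$ variables with $O(B(n))$ clauses. Each problem in (1) is expressed by one
such formula and a cardinality constraint, and the latter has a circuit with
$O(n\lg n)$ gates. For (2), use one such formula for each color, and one clause
per vertex requiring it to have a color. For (3), introduce a variable for each
gate. The usual clauses defining these variables are at most $n$ wide clauses
together with a $2$-CNF formula on $n$ variables.
\end{proof}

\section{Concluding Remarks and Future Work}

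We have shown that a deterministic polynomial-time algorithm can beat the
trivial $O(n^k)$ bound for $k$-CNF formulas by more than any polylogarithmic
factor. The underlying lesson is that regional variables are cheaper to define
in bulk than one at a time. The result is asymptotic: Theorem~\ref{thm:regions}
starts to apply at $N=2^{80}$, and we make no claim about solver performance or
propagation strength.

A natural next step is to raise the exponent from $1/3$ to $1/2$. The cube
in~\eqref{eq:budget} has three sources. The size of $W$ has $t$ possible orders
of magnitude, each needs $\Theta(t)$ attempts at isolation, and each resulting
factor has about $2^t$ terms. Weights that satisfy Lemma~\ref{lemma:weights},
are as easy to evaluate, and expand into only $2^{O(t^2)}$ terms would close
this gap. We also leave open whether every $2$-CNF formula has an encoding of
size $O(n^{2-\varepsilon})$ for some $\varepsilon>0$, even with unlimited
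construction time.

\appendix

\section{Details of the Checker}

\begin{proof}[Proof of Lemma~\ref{lemma:checker}]
Recall that there are $Nh/g$ slots, that $h=O(\lg N)$, and that $t^3\le\lg N$.

Condition (C1) takes $O(g)$ gates per slot, or $O(Nh)$ in total.

For (C2), slots of different batches always point to different regions. Within a
batch, we check for each pair of slots $s\ne s'$ and each $j\in[g]$ that
$a_s\land a_{s'}\land e_{s,j}\land e_{s',j}$ is false. We also check that
$a_s\land e_{s,j}$ implies $r_{(b,j)}$ for each slot $s$ of batch $b$. This
takes $O(h^2g)$ gates per batch, or $O(Nh^2)$ in total.

For (C3), Lemma~\ref{lemma:weights} shows that both sides, and all their partial
sums, have $O(\lg N)$ bits. The left side is computed by $g$ circuits from
Lemma~\ref{lemma:total} and $g-1$ additions, with $O(N\lg N)$ gates in total.
On the right side, each slot $s$ performs four steps.
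\begin{enumerate}
\item It selects the seed $\sigma_{j(s)}$. Each of its $4t^3$ bits is a
disjunction of $g$ conjunctions of a selector with a seed bit, so this takes
$O(gt^3)$ gates.
\item It evaluates the $4t$ affine maps of this seed at all $g$ points, and
obtains the indicator vectors of $W_s$ and of the $q$ sets $W_s\cap R_l$. This
takes $O(gt^3)$ gates.
\item It computes the sizes of these $q+1$ sets. Each takes $O(gt)$ gates, for a
total of $O(gt^3)$.
\item It computes $a_s\cdot(w_{\sigma_{j(s)}}(W_s)-1)$ with $O(q)$ arithmetic
operations on integers of $O(t^3)$ bits. This takes $O(t^8)$ gates, which is
$O(g)$ because $g=2^{t-1}$.
\end{enumerate}
If (C1) fails, the values computed here are irrelevant, as the circuit rejects.
The slots together use $O((Nh/g)\cdot gt^3)=O(N\lg^2N)$ gates. Adding their
outputs and the $N$ bits $r_u$, and comparing the two sides, takes
$O((Nh/g+N)\lg N)=O(N\lg^2N)$ more.

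The regions enter this circuit only through the constants of
Lemma~\ref{lemma:total}, so it can be constructed in time polynomial in $N$.
\end{proof}

\section{Proof of the Isolation Lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:isolation}]
Since $1\le|W|\le2^{t-1}$, there is an $i\in[t]$ with $2^{i-2}<|W|\le2^{i-1}$.
Put $\mu:=|W|\,2^{-i}$, so that $1/4<\mu\le1/2$. For $v\in W$, let $Z_v$ be the
event that the first $i$ coordinates of $\eta(v)$ are zero. The values of a
uniformly random affine map at two distinct points are uniform and independent.
Thus $\Pr[Z_v]=2^{-i}$, and $\Pr[Z_v\cap Z_{v'}]=2^{-2i}$ for $v\ne v'$. The
probability that exactly one of the events occurs is at least
\[
  \sum_{v\in W}\Bigl(\Pr[Z_v]-\sum_{v'\in W\setminus\{v\}}\Pr[Z_v\cap Z_{v'}]\Bigr)
  \ge\mu(1-\mu)\ge\frac3{16}. \qedhere
\]
\end{proof}

\end{document}
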